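\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FNC}{F_{\rm NC}}
\newcommand{\FQ}{F_{\rm Q}}

\begin{document}

\title{Exact noncontextual limit of universal quantum cloning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An unknown quantum state cannot be copied exactly, but a universal cloner turns $N$ copies of it into $M$ approximate ones. Certain qubit cloners with one input copy are known to have no noncontextual model, yet their proofs do not say how well a noncontextual theory can clone. Here we determine the optimal global fidelity of preparation-noncontextual universal cloning for all $N<M$ and all dimensions, with or without postselection. The cloning map is arbitrary, and the tests need only accept a random guess no more often than quantum tests do. The optimum always lies strictly below the quantum one. For qubits it is $1-[M/(M+1)]^{N+1}$, which gives $5/9$ against $2/3$ for $1\to2$ cloning, and in high dimensions the gap can be arbitrarily close to one. For qubits and in many other cases, a noisy quantum cloner realizes the optimal noncontextual statistics exactly. We also construct, for every $N$, $M$ and dimension, a finite inequality that the optimal quantum cloner violates with the fewest possible fidelity tests.
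\end{abstract}

\maketitle

\section{Introduction}
Classical data can be copied at will, whereas unknown quantum states cannot~\cite{wootters}. This restriction limits what an eavesdropper can learn and how far a quantum signal can be amplified~\cite{scarani}. It is not by itself a sign of nonclassicality, however, because overlapping probability distributions cannot be copied either~\cite{toy}. To separate quantum cloning from its classical imitations, one has to compare the quality of approximate copies.

On the quantum side this quality is known. Bu\v{z}ek and Hillery found a $1\to2$ machine that treats all qubit states equally well~\cite{buzek}, and Gisin and Massar extended it to $N\to M$ cloning~\cite{gisin}. Werner solved the problem in every dimension $d$~\cite{werner}. The optimal global fidelity is $\FQ=D_N/D_M$, where $D_k=\binom{k+d-1}{k}$. The optimal copies can also be produced by postselection~\cite{ricci}.

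Generalized noncontextuality~\cite{spekkens} supplies a classical standard for such tasks~\cite{schmid}. Lostaglio and Senno bounded the noncontextual fidelity of state-dependent cloning and asked whether the result extends to universal and probabilistic cloning~\cite{lostaglio}. Probabilistic cloning of two states was treated in Ref.~\cite{namkung_qnd}. For universal cloning there are two direct predecessors of this work. Doosti, Yianni, and Shahandeh used rank separation to prove that optimal $1\to2$ qubit cloning is contextual~\cite{doosti}. Their proof uses $12155$ pure states and probabilities that vanish exactly. Namkung and Lim excluded noncontextual $1\to2$, $1\to3$, and $1\to4$ qubit cloners that preserve confusability and have a prescribed output form, as well as one postselection scheme~\cite{namkung}. Neither work gives a value for the noncontextual fidelity.

More general results are also relevant. Marvian showed that a noisy system with all states and measurements is both preparation and measurement noncontextual exactly when the noise breaks entanglement~\cite{marvian}. Under preparation noncontextuality alone, he bounded the average fidelity of one system by $d^{-1}\sum_{k=1}^d 1/k$. Tavakoli and Uola related preparation noncontextuality to joint measurability and steering~\cite{tavakoli}, for which exact single-system thresholds are known~\cite{bennet,nguyen,sekatski}.

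In this work we find the exact noncontextual fidelity $\FNC$ for all $N<M$ and $d$, assuming only preparation noncontextuality and allowing arbitrary postselection (Theorem~1). The main tool is the coherent-state inequality of Lieb and Solovej~\cite{lieb}. We then show, for qubits and many other cases, that $\FNC$ is also the exact threshold among quantum cloners (Theorem~2). Finally, we give finite inequalities with the minimal number of fidelity tests (Theorem~3). For the Bu\v{z}ek--Hillery machine, four inputs and two tests suffice.

\section{Preliminaries}
Fix $d\geq2$ and $1\leq N<M$, and put $r=d-1$. We write $\hat\psi=|\psi\rangle\langle\psi|$ and $c_{\phi,\psi}=|\langle\phi|\psi\rangle|^2$, and $d\psi$ denotes the uniform probability measure on the pure states of $\mathbb{C}^d$. The symmetric subspace $\mathcal{H}_k$ of $k$ systems has dimension $D_k$ and projector $\hat\Pi_k$. We use two standard facts. First,
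\begin{equation}\label{schur}
\int d\psi\,\hat\psi^{\otimes k}=\frac{\hat\Pi_k}{D_k}.
\end{equation}
Second, for fixed $\phi$ and uniformly random $\psi$, the variable $u=(1-c_{\phi,\psi})^r$ is uniform on $[0,1]$.

A cloner receives $\hat\psi^{\otimes N}$, announces success with probability $s(\psi)$, and then releases $M$ systems. It is deterministic if $s\equiv1$. The \emph{test for $\phi$} checks each output against $\phi$ and is passed if all $M$ checks are passed. Its quantum effect is $\hat\phi^{\otimes M}$. Let $p(\phi|\psi)$ be the probability that the cloner succeeds and this test is passed. With $\bar s=\int d\psi\,s(\psi)>0$, define
\begin{equation}\label{FA}
F=\frac{1}{\bar s}\int d\psi\,p(\psi|\psi),\quad
A=\frac{1}{\bar s}\int d\psi\,d\phi\,p(\phi|\psi).
\end{equation}
Here $F$ is the global fidelity. We call $A$ the \emph{accidental rate}, since it is the probability of passing the test for an unrelated state. Both are measured in the same experiment.

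A fidelity means nothing without some condition on the tests, because a test that always accepts gives $F=1$. By Eq.~(\ref{schur}), quantum tests satisfy
\begin{equation}\label{selective}
A\leq 1/D_M
\end{equation}
whatever states they receive. We ask the same of the tests in a noncontextual theory, and nothing more.

A noncontextual model~\cite{spekkens} of the experiment consists of the following.

(i) Each density operator $\hat\rho$ on $\mathcal{H}_N$ has an epistemic state, which is a probability density $\mu_\rho(\lambda)$ on an ontic space $\Omega$. Mixtures with the same density operator are operationally equivalent and have the same epistemic state. Thus $\hat\rho\mapsto\mu_\rho$ is affine. We write $\mu_\psi$ when $\hat\rho=\hat\psi^{\otimes N}$.

(ii) The successful branch of the cloner is an arbitrary substochastic kernel $\mathcal{L}(\lambda'|\lambda)$, with success probability $h(\lambda)=\int d\lambda'\mathcal{L}(\lambda'|\lambda)\leq1$. Ancillas are included in $\mathcal{L}$.

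(iii) Each test has an arbitrary response function $\xi_\phi(\lambda')\in[0,1]$, jointly measurable in $\phi$ and $\lambda'$.

With $\zeta_\phi(\lambda)=\int d\lambda'\xi_\phi(\lambda')\mathcal{L}(\lambda'|\lambda)$, the model predicts
\begin{equation}\label{model}
p(\phi|\psi)=\int d\lambda\,\zeta_\phi\,\mu_\psi,\qquad
s(\psi)=\int d\lambda\,h\,\mu_\psi,
\end{equation}
where $0\leq\zeta_\phi\leq h$. Throughout, ``noncontextual'' therefore means preparation noncontextual at the input. Models that are also measurement or transformation noncontextual, or that preserve confusability, form a subclass, so our upper bounds apply to them too. Any noise acting after the source counts as part of the cloner.

We finally state the generalized Wehrl inequality of Lieb and Solovej~\cite[Theorem~2.1]{lieb}. For every density operator $\hat\sigma$ on $\mathcal{H}_N$ and every convex function $\Phi:[0,1]\to\mathbb{R}$,
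\begin{equation}\label{LS}
\int d\psi\,\Phi\big(\tr[\hat\sigma\hat\psi^{\otimes N}]\big)\leq\int_0^1du\,\Phi\big(q(u)\big),
\end{equation}
where $q(u)=(1-u^{1/r})^N$. The right-hand side is the value of the left-hand side at $\hat\sigma=\hat\phi^{\otimes N}$.

\section{Results}
\subsection{Optimal universal cloning in noncontextual theory}
We begin with the quantum statistics. The optimal cloner~\cite{werner} is the channel
\begin{equation}\label{werner}
\mathcal{C}_{N,M}(\hat\rho)=\frac{D_N}{D_M}\hat\Pi_M\big(\hat\rho\otimes\hat{\mathbb{I}}^{\otimes(M-N)}\big)\hat\Pi_M .
\end{equation}
Since $\hat\Pi_M$ fixes $|\phi\rangle^{\otimes M}$, it gives
\begin{equation}\label{pQ}
p(\phi|\psi)=\frac{D_N}{D_M}\,c_{\phi,\psi}^N ,
\end{equation}
so that $F=\FQ$ and $A=1/D_M$. Its postselection-based version appends $M-N$ maximally mixed systems and projects onto $\mathcal{H}_M$. This succeeds with probability $d^{N-M}D_M/D_N$ and has the same $F$ and $A$. The main result is the noncontextual counterpart of these values.

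\textit{Theorem 1.} Every noncontextual cloner, deterministic or postselected, satisfies
\begin{equation}\label{main}
F\leq B(A):=D_N\int_0^A du\,\big(1-u^{1/(d-1)}\big)^N .
\end{equation}
For each $A\in[0,1]$, a deterministic noncontextual cloner attains equality, with the same fidelity for every input. Under condition~(\ref{selective}), the optimal noncontextual fidelity is therefore
\begin{equation}\label{FNC}
\FNC=B(1/D_M)<\FQ .
\end{equation}

\textit{Proof.} Assumption (i) implies that there are a probability density $\nu(\lambda)$ and density operators $\hat\sigma_\lambda$ on $\mathcal{H}_N$ such that
\begin{equation}\label{rep}
\mu_\rho(\lambda)=D_N\,\nu(\lambda)\tr[\hat\sigma_\lambda\hat\rho].
\end{equation}
This representation is standard~\cite{marvian,tavakoli}, and Appendix~A derives it. Put $Q_\lambda(\psi)=\tr[\hat\sigma_\lambda\hat\psi^{\otimes N}]$. Equation~(\ref{schur}) gives $\int d\psi\,Q_\lambda=1/D_N$, and hence
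\begin{align}
\bar s&=\int d\lambda\,\nu h,\qquad
\bar sA=\int d\lambda\,\nu\int d\psi\,\zeta_\psi,\nonumber\\
\bar sF&=D_N\int d\lambda\,\nu\int d\psi\,\zeta_\psi\,Q_\lambda(\psi).
\end{align}
Let $\gamma=q(A)$ and $x_+=\max\{x,0\}$. Because $0\leq\zeta_\psi\leq h$,
\begin{equation}\label{pointwise}
\zeta_\psi Q_\lambda(\psi)\leq\gamma\,\zeta_\psi+h\,\big(Q_\lambda(\psi)-\gamma\big)_+ .
\end{equation}
We apply Eq.~(\ref{LS}) to $\Phi(x)=(x-\gamma)_+$. Since $q$ is decreasing,
\begin{equation}
\int d\psi\,\big(Q_\lambda(\psi)-\gamma\big)_+\leq\int_0^Adu\,q(u)-\gamma A .
\end{equation}
Integrating Eq.~(\ref{pointwise}) against $D_N\nu\,d\lambda\,d\psi$ now yields
\begin{equation}
\bar sF\leq D_N\gamma\,\bar sA+\bar s\,[B(A)-D_N\gamma A]=\bar sB(A).
\end{equation}

To attain the bound, let $\Omega$ be the set of pure states with the uniform measure, and take $\mu_\rho(\lambda)=D_N\tr[\hat\rho\hat\lambda^{\otimes N}]$. The cloner distributes the ontic states $(\lambda,1),\dots,(\lambda,M)$ to its outputs in random order. An output in state $(\lambda,j)$ passes the check against $\phi$ if and only if
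\begin{equation}\label{local}
(1-c_{\phi,\lambda})^r\leq\theta_j ,
\end{equation}
where the thresholds satisfy $\min_j\theta_j=A$. All checks are passed exactly when $\lambda$ lies in the cap $C_\phi=\{\lambda:(1-c_{\phi,\lambda})^r\leq A\}$, which has measure $A$. The statistics are
\begin{equation}\label{pstar}
p_*(\phi|\psi)=D_N\int_{C_\phi}d\lambda\,c_{\lambda,\psi}^N .
\end{equation}
They have accidental rate $A$, and $p_*(\psi|\psi)=B(A)$ for every $\psi$. Finally, $B$ is increasing, and $B(A)<D_NA$ for $A>0$. This proves Eq.~(\ref{FNC}). \qed

The step from a Wehrl-type inequality to a concentration bound is known from the study of Faber--Krahn inequalities~\cite{frank}. For $N=1$, Eq.~(\ref{LS}) follows from convexity alone, and the optimization above reduces to one already solved for steering, where cap-shaped response functions are standard~\cite{bennet,nguyen,sekatski}. For $N\geq2$ the states $\hat\sigma_\lambda$ may be entangled, and Eq.~(\ref{LS}) shows that this does not help.

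For qubits, $B(A)=1-(1-A)^{N+1}$, so that
\begin{equation}\label{qubit}
\FNC=1-\Big(\frac{M}{M+1}\Big)^{N+1},\qquad \FQ=\frac{N+1}{M+1}.
\end{equation}
As $N+1\leq M$, no noncontextual qubit cloner reaches $1-1/e\approx0.632$, however many copies it receives. In contrast, $\FQ\to1$ for $M=N+1\to\infty$. Table~\ref{tab} lists some small cases.

\begin{table}[b]
\caption{\label{tab}Optimal noncontextual and quantum global fidelities, and the least number $K$ of tests that reveals the contextuality of $\mathcal{C}_{N,M}$ (Theorem~3).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$d$&$N\to M$&$\FNC$&$\FQ$&$K$\\ \hline
2&$1\to2$&$5/9$&$2/3$&2\\
2&$1\to3$&$7/16$&$1/2$&3\\
2&$1\to4$&$9/25$&$2/5$&3\\
2&$2\to3$&$37/64$&$3/4$&2\\
3&$1\to2$&$1/2-1/(3\sqrt6)$&$1/2$&3
\end{tabular}
\end{ruledtabular}
\end{table}

The gap can be much wider in high dimensions. Appendix~A shows that
\begin{equation}\label{gap}
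\frac{\FNC}{\FQ}\leq\frac{e}{e-1}\exp\Big[-\frac{N(d-1)}{e(M+d-1)}\Big].
\end{equation}
For $N=d^2$ and $M=N+1$, we have $\FQ>1-1/d$, while Eq.~(\ref{gap}) gives $\FNC<2e^{-(d-2)/e}$. The difference $\FQ-\FNC$ thus tends to its largest possible value of one.

It matters that the outputs are tested together. The proof of Eq.~(\ref{main}) applies to any family of binary tests. Checking a single output qubit has $A=1/2$, so the optimal noncontextual single-copy fidelity is $1-2^{-(N+1)}$. This extends Marvian's value $3/4$~\cite{marvian} to $N$ input copies. The quantum value $1-\frac{M-N}{M(N+2)}$~\cite{gisin} exceeds it only for $1\to2$, $1\to3$, $2\to3$, and $3\to4$ cloning (Appendix~A). The global fidelity detects every case.

One could also impose measurement noncontextuality on all quantum measurements of the outputs. The argument of Ref.~\cite{marvian} then reduces the cloner to a measure-and-prepare map, whose fidelity is at most $D_N/D_{N+M}$ by Eq.~(\ref{schur}). This is $1/2$ for $1\to2$ qubit cloning. Theorem~1 excludes a larger class of models and does not rely on any equivalence among measurements.

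\subsection{Noisy universal cloning}
The model that attains $\FNC$ was only required to obey Eq.~(\ref{selective}). It is natural to ask whether a lower fidelity would already imply contextuality for a genuine quantum cloner with genuine quantum tests. In the following cases it does not.

\textit{Theorem 2.} Suppose that $d=2$, or that
\begin{equation}\label{cond}
d\,\big(D_M^{1/(d-1)}-1\big)\geq N(N-1).
\end{equation}
Then a deterministic universal quantum cloner has exactly the statistics~(\ref{pstar}) with $A=1/D_M$. Hence $\FNC$ is the largest fidelity of a quantum cloner whose test statistics have a noncontextual model.

\textit{Proof.} For $d=2$, we rotate all input copies by a common random unitary and then apply $\mathcal{C}_{N,M}$. Under Eq.~(\ref{cond}), we keep a random number $k$ of the input copies and apply $\mathcal{C}_{k,M}$. Appendix~B gives the two distributions and shows that each yields Eq.~(\ref{pstar}). The operators $\hat\psi^{\otimes N}$ span all operators on $\mathcal{H}_N$, so the cloner and the model agree on every input. The last claim follows from Theorem~1, because every quantum cloner obeys Eq.~(\ref{selective}). \qed

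The left-hand side of Eq.~(\ref{cond}) exceeds $\ln D_M$. Moreover, $D_M\geq M+d-1$ always, and $D_M\geq10>e^2$ when $d,M\geq3$. The theorem therefore covers all qubit cloners, all cloners with $N\leq2$, and all but finitely many pairs $(M,d)$ for each fixed $N$.

\textit{Example 1.} Let the input of $\mathcal{C}_{1,M}$ be depolarized to $v\hat\psi+(1-v)\hat{\mathbb{I}}/d$, with visibility $v\in[0,1]$. Then $A=1/D_M$ and $F=(1+rv)/D_M$. Since $B(A)=A(d-rA^{1/r})$ for $N=1$, Eq.~(\ref{main}) is violated exactly when
\begin{equation}\label{vis}
v>1-D_M^{-1/(d-1)} .
\end{equation}
For all other $v$ the test statistics have a noncontextual model (Appendix~B). For qubits the threshold is $M/(M+1)$, which is $2/3$ for the Bu\v{z}ek--Hillery machine. In the qubit case the model even reproduces the joint outcomes of the $M$ individual checks.

\subsection{Universal cloning with finitely many settings}
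Although Eq.~(\ref{main}) averages over a continuum, any quantum cloner that violates it is already contextual on finitely many inputs and tests (Appendix~C). For the optimal cloners we can give explicit settings and find the least number of tests.

\textit{Theorem 3.} Suppose that a cloner succeeds with a constant probability $s>0$ and that, for some $0<f\leq1$,
\begin{equation}\label{rankone}
p(\phi|\psi)=s\,f\,c_{\phi,\psi}^N .
\end{equation}
If $Kf>1$, it violates a linear noncontextuality inequality involving $K$ tests and at most $2NK+1$ inputs, all of the form $\hat\psi^{\otimes N}$. Only equivalences among mixtures of these inputs are used. If $Kf\leq1$, any $K$ tests have a noncontextual model valid for all inputs.

\textit{Proof.} Appendix~C constructs test states $\phi_x$, inputs $\psi_{x,j}$, and weights $w_{x,j}>0$, for $x=1,\dots,K$ and $j=0,\dots,2N-1$, that depend on a parameter $\delta>0$. The remaining input is $|0\rangle^{\otimes N}$. It is shown there that the functions $L_x=\sum_jw_{x,j}\,\mu_{\psi_{x,j}}$ obey
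\begin{equation}\label{pair}
L_x(\lambda)+L_y(\lambda)\geq\mu_0(\lambda)\qquad(x\neq y)
\end{equation}
almost everywhere, in every noncontextual model. Thus $\mu_0-2L_x$ is positive for at most one $x$, and $\sum_x\zeta_{\phi_x}(\mu_0-2L_x)\leq h\mu_0$. Integration gives
\begin{equation}\label{finite}
\sum_{x=1}^K\Big[p(\phi_x|0)-2\sum_jw_{x,j}\,p(\phi_x|\psi_{x,j})\Big]\leq s(0).
\end{equation}
Appendix~C also shows that, under Eq.~(\ref{rankone}), the left-hand side tends to $sKf$ as $\delta\to0$. If $Kf>1$, the inequality is violated for small $\delta$.

If $Kf\leq1$, take $\Omega=\{0,1,\dots,K\}$. Set $\mu_\rho(x)=f\tr[\hat\rho\hat\phi_x^{\otimes N}]$ for $x\geq1$, and put the remaining probability on $0$. Let the cloner succeed with probability $s$ and pass $\lambda$ on, and let test $x$ accept if and only if $\lambda=x$. This model reproduces Eq.~(\ref{rankone}). \qed

The cloner $\mathcal{C}_{N,M}$ and its postselected version therefore need exactly $K=\lfloor D_M/D_N\rfloor+1$ tests. The threshold $1/K$, the model below it, and the use of nearly parallel tests have counterparts in steering with lossy detectors~\cite{skrzypczyk,raveendranath}. Those arguments trust the quantum description of one system. Equation~(\ref{finite}) replaces that trust by finitely many equivalences among product inputs.

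Theorem~3 also recovers the deterministic no-go results of Ref.~\cite{namkung} without assuming that confusability is preserved. In the output forms considered there, with $N=1$ and $d=2$, all copies are found in $\psi$ with a fixed probability $f$, and they are never all found in $\psi^\perp$. Equation~(\ref{rep}) gives $p(\phi|\psi)=\tr[\hat E_\phi\hat\psi]$ with $\hat E_\phi\geq0$, and these two conditions force $\hat E_\phi=f\hat\phi$. Theorem~3 excludes this for every $f>0$ and every $M$. In their $1\to2$ form with $f=0$, the same argument applies to a check on the ancilla.

The weights in Eq.~(\ref{finite}) can be large, so its tolerance to noise is nonzero but may be small. We give two simpler inequalities for the Bu\v{z}ek--Hillery machine.

\textit{Example 2.} Take the inputs $|0\rangle$, $|1\rangle$, and $|\psi_\pm\rangle=(|0\rangle\mp\sqrt7|1\rangle)/\sqrt8$, and the tests for $|\phi_\pm\rangle=(\sqrt7|0\rangle\pm|1\rangle)/\sqrt8$. Noncontextuality gives $4(\mu_{\psi_+}+\mu_{\psi_-})=\mu_0+7\mu_1$. Each of the two functions $\mu_0-4\mu_{\psi_\pm}$ is at most $\mu_0$, and so is their sum. A deterministic noncontextual cloner thus obeys
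\begin{equation}\label{four}
\sum_\pm\big[p(\phi_\pm|0)-4p(\phi_\pm|\psi_\pm)\big]\leq1 .
\end{equation}
This is an inequality of Clauser--Horne type~\cite{ch} in the simplest scenario that allows preparation contextuality~\cite{pusey}. The machine gives $2\cdot\frac23\cdot\frac78=\frac76$. With visibility $v$ it gives $\frac76v-2(1-v)$, which is a violation for $v>18/19$.

\textit{Example 3.} Let the inputs and the test states be the twelve vertices of a regular icosahedron on the Bloch sphere. Define $\tilde F$ and $\tilde A$ as in Eq.~(\ref{FA}), with averages over these states. Appendix~D shows that every noncontextual cloner obeys
\begin{equation}\label{ico}
\tilde F\leq(\sqrt5-1)\tilde A+\frac{3-\sqrt5}{4}.
\end{equation}
The noisy machine has $\tilde A=1/3$, where the bound is $(5+\sqrt5)/12\approx0.603$, and $\tilde F=(1+v)/3$. The violation persists for $v>(1+\sqrt5)/4\approx0.809$.

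\section{Conclusion}
We have found the best global fidelity with which a preparation-noncontextual theory can clone an unknown state, for all numbers of copies and all dimensions. Such a theory can clone approximately once no particular output form is imposed. It always falls short of quantum theory, postselection does not help it, and the shortfall can be almost total. The contextuality of the optimal cloner can always be shown with finitely many product inputs. These results give a quantitative answer, for universal cloning, to the question of Lostaglio and Senno~\cite{lostaglio}.

Two questions remain open. First, when $d\geq3$ and Eq.~(\ref{cond}) fails, $\FNC$ is still the exact optimum over noncontextual models, but we have not shown that a quantum cloner with noncontextual statistics attains it. Second, the thresholds in Theorems~2 and~3 concern the fidelity tests. General joint measurements on the outputs may reveal contextuality at higher noise or with fewer settings.

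\section*{Data availability}
All results are analytical, and the article has no associated data.

\onecolumngrid

\section*{Appendix A. Details for Theorem 1}
\textit{Derivation of Eq.~(\ref{rep}).} The affine map $\hat\rho\mapsto\mu_\rho\in L^1(\Omega)$ extends uniquely to a real-linear map on the Hermitian operators on $\mathcal{H}_N$. Choose a basis of this space consisting of density operators $\hat\rho_i$, let $\hat X_i$ be the dual basis, and set $\hat G(\lambda)=\sum_i\mu_{\rho_i}(\lambda)\hat X_i$. For each $\hat\rho$, linearity gives $\mu_\rho(\lambda)=\tr[\hat G(\lambda)\hat\rho]$ almost everywhere. Outside a single null set, this expression is nonnegative on a countable dense set of states, so $\hat G(\lambda)\geq0$ there. Put $\nu=\tr\hat G/D_N$ and $\hat\sigma_\lambda=\hat G/\tr\hat G$, with $\hat\sigma_\lambda$ arbitrary where $\hat G=0$. The function $\nu$ is the epistemic state of $\hat\Pi_N/D_N$, so it is a probability density.

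For $N\geq2$, assumption (i) includes entangled states of the input register. Equation~(\ref{main}) also holds if one instead assumes noncontextuality for a single system and represents independent copies by product distributions. The argument above then gives single-system operators $\hat G(\lambda_i)\geq0$. The assignment $\mu_\rho=\tr[(\hat G(\lambda_1)\otimes\cdots\otimes\hat G(\lambda_N))\hat\rho]$ satisfies (i) and agrees with the product distributions on the inputs $\hat\psi^{\otimes N}$.

\textit{Derivation of Eq.~(\ref{gap}).} Put $\epsilon=D_M^{-1/r}$ and $a=Nr/[e(M+r)]$. The estimate $\binom{M+r}{r}\leq[e(M+r)/r]^r$ gives $N\epsilon\geq a$. For $0<y\leq1$, we therefore have $(1-\epsilon y)^N\leq e^{-ay}\leq e^{-a}y^{-a}$, where the last step uses $1-y\leq-\ln y$. Substituting $u=(\epsilon y)^r$ in Eq.~(\ref{main}) gives
\begin{equation}
\frac{\FNC}{\FQ}=\int_0^1dy\,r\,y^{r-1}(1-\epsilon y)^N\leq\frac{r}{r-a}\,e^{-a}\leq\frac{e}{e-1}\,e^{-a},
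\end{equation}
because $a\leq r/e$. For $N=d^2$ and $M=N+1$, one has $a=d(d-1)/[e(d+1)]>(d-2)/e$ and $\FQ=(d^2+1)/(d^2+d)$.

\textit{Single-copy fidelity of qubits.} A violation requires $(M-N)/[M(N+2)]<2^{-(N+1)}$. For $N=1$ and $N=2$ this means $M<4$, and for $N=3$ it means $11M<48$. For $N\geq4$, the left-hand side is at least $1/[(N+1)(N+2)]$, which exceeds $2^{-(N+1)}$.

\section*{Appendix B. Detailed proof of Theorem 2}
Here $A=1/D_M$ and $\epsilon=D_M^{-1/r}$, so that $C_\phi=\{\lambda:1-c_{\phi,\lambda}\leq\epsilon\}$.

\textit{The case $d=2$.} Draw $(a_0,\vec a)$ uniformly from the unit sphere in $\mathbb{R}^4$, and define the unitary
\begin{equation}
\hat U=\sqrt{1-\epsilon|\vec a|^2}\;\hat{\mathbb{I}}+i\sqrt\epsilon\;\vec a\cdot\vec\sigma ,
\end{equation}
where $\vec\sigma$ is the vector of Pauli matrices. The distribution of $\hat U$ is invariant under unitary conjugation. Let $\phi$ have Bloch vector $\vec n$, and put $|\lambda\rangle=\hat U^\dagger|\phi\rangle$. Then
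\begin{equation}
1-c_{\phi,\lambda}=\epsilon\,\big[|\vec a|^2-(\vec a\cdot\vec n)^2\big].
\end{equation}
The bracket is the sum of the squares of two orthogonal coordinates of a uniform unit vector in $\mathbb{R}^4\simeq\mathbb{C}^2$, so it is uniform on $[0,1]$. The distribution of $\lambda$ is also invariant under rotations about $\vec n$. Hence $\lambda$ is uniform on $C_\phi$, with density $D_M$. By Eq.~(\ref{pQ}), applying $\hat U^{\otimes N}$ and then $\mathcal{C}_{N,M}$ gives
\begin{equation}
p(\phi|\psi)=\frac{D_N}{D_M}\,\mathbb{E}\,|\langle\phi|\hat U|\psi\rangle|^{2N}=D_N\int_{C_\phi}d\lambda\,c_{\lambda,\psi}^N=p_*(\phi|\psi).
\end{equation}

\textit{The case of Eq.~(\ref{cond}).} We first show that $p_*$ is a polynomial in $c_{\phi,\psi}$ with nonnegative coefficients. Write $p_*(\phi|\psi)=\tr[\hat E_\phi\hat\psi^{\otimes N}]$ with $\hat E_\phi=D_N\int_{C_\phi}d\lambda\,\hat\lambda^{\otimes N}$. This operator commutes with $\hat V^{\otimes N}$ for every unitary $\hat V$ that has $|\phi\rangle$ as an eigenvector. Let $\hat P_m$ project onto the subspace of $\mathcal{H}_N$ with exactly $m$ systems in $|\phi\rangle$. These subspaces are irreducible and pairwise inequivalent under such $\hat V$, so Schur's lemma gives $\hat E_\phi=\sum_{m=0}^N\beta_m\hat P_m$.

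We have $\tr[\hat P_m\hat\lambda^{\otimes N}]=\binom Nm t^m(1-t)^{N-m}$, where $t=c_{\phi,\lambda}$ has density $r(1-t)^{r-1}$. Replacing $C_\phi$ by the set of all pure states turns $\hat E_\phi$ into $\hat\Pi_N$. Therefore
\begin{equation}
\beta_m=\frac{\int_{1-\epsilon}^1dt\,t^m(1-t)^{N-m+r-1}}{\int_0^1dt\,t^m(1-t)^{N-m+r-1}}
=\sum_{i=0}^m\binom{N+r}{i}(1-\epsilon)^i\epsilon^{N+r-i}.
\end{equation}
Both expressions are the probability that at most $m$ of $N+r$ independent uniform points in $[0,1]$ lie below $1-\epsilon$. Expanding in powers of $c=c_{\phi,\psi}$ gives
\begin{equation}
p_*(\phi|\psi)=\sum_{m=0}^N\beta_m\binom Nm c^m(1-c)^{N-m}=\sum_{k=0}^Ng_kc^k,\qquad g_k=\binom Nk(\Delta^k\beta)_0,
\end{equation}
where $(\Delta\beta)_m=\beta_{m+1}-\beta_m$. Clearly $g_0=\beta_0>0$. For $k\geq1$, put $z=(1-\epsilon)/\epsilon=D_M^{1/r}-1$. Then
\begin{equation}
(\Delta^k\beta)_0=\epsilon^{N+r}\sum_{i=0}^{k-1}(-1)^{k-1-i}\,T_i,\qquad
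T_i=\binom{k-1}{i}\binom{N+r}{i+1}z^{i+1}.
\end{equation}
For $1\leq i\leq k-1\leq N-1$, Eq.~(\ref{cond}) implies
\begin{equation}
\frac{T_i}{T_{i-1}}=\frac{(k-i)(N+r-i)}{i(i+1)}\,z\geq\frac{d\,z}{N(N-1)}\geq1 .
\end{equation}
The terms of the alternating sum thus have nondecreasing magnitudes, and the last one is positive. Hence $g_k\geq0$.

Now set $\pi_k=g_kD_M/D_k$. Since $\int d\psi\,c_{\phi,\psi}^k=1/D_k$, we have $\sum_k\pi_k=D_M\int d\psi\,p_*(\phi|\psi)=1$. With probability $\pi_k$, keep $k$ input copies and apply $\mathcal{C}_{k,M}$, where $\mathcal{C}_{0,M}$ prepares $\hat\Pi_M/D_M$. By Eq.~(\ref{pQ}), this cloner has the statistics $\sum_k\pi_k(D_k/D_M)c^k=p_*(\phi|\psi)$. Both constructions are unitarily covariant, which completes the proof.

\textit{Example 1.} For $N=1$ the weights are $\pi_1=1-\epsilon$ and $\pi_0=\epsilon$. This is the depolarized cloner with $v=1-\epsilon$. Lower visibilities are obtained by mixing $\zeta_\phi$ with the constant $1/D_M$.

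For qubits, choose $\theta_j=1-j/(M+1)$ in Eq.~(\ref{local}). Exactly $k$ checks are then passed when $t=c_{\phi,\lambda}$ lies between $k/(M+1)$ and $(k+1)/(M+1)$. With $c=c_{\phi,\psi}$, this has probability
\begin{equation}
\int_{k/(M+1)}^{(k+1)/(M+1)}dt\;2\,[tc+(1-t)(1-c)]=\frac{1}{M+1}\Big[1+\frac{2k-M}{M+1}(2c-1)\Big].
\end{equation}
The symmetric state with $k$ qubits in $\phi$ has the one-qubit marginal $\frac kM\hat\phi+(1-\frac kM)\hat\phi^\perp$. By Eq.~(\ref{werner}), the quantum probability of the same event is $\frac{1}{M+1}[1+v\frac{2k-M}{M}(2c-1)]$. The two agree at $v=M/(M+1)$. Both distributions are invariant under permutations of the outputs, so the full outcome patterns agree too. For smaller $v$, the cloner replaces $\lambda$ by a uniformly random state with probability $1-v(M+1)/M$.

\section*{Appendix C. Detailed proof of Theorem 3}
Fix orthonormal vectors $|0\rangle,|1\rangle\in\mathbb{C}^d$, a number $\delta>0$, and $n=2N-1$. For real $t$, $x=1,\dots,K$, and $j=0,\dots,n$, define
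\begin{equation}
|\psi(t)\rangle=\frac{t|0\rangle+|1\rangle}{\sqrt{1+t^2}},\quad
|\phi_x\rangle=\frac{|0\rangle-x\delta|1\rangle}{\sqrt{1+x^2\delta^2}},\quad
t_{x,j}=x\delta+\Big(j-\frac n2\Big)\delta^2,\quad
w_{x,j}=\binom nj\frac{(1+t_{x,j}^2)^N}{(2N)!\,\delta^{2n+1}},
\end{equation}
and let $\psi_{x,j}=\psi(t_{x,j})$. The operator $(1+t^2)^N\hat\psi(t)^{\otimes N}$ is a polynomial in $t$ of the form $\hat Zt^{n+1}+\hat Yt^n+\cdots$, with $\hat Z=|0\rangle\langle0|^{\otimes N}$.

The finite difference $\sum_j(-1)^{n-j}\binom nj(j-n/2)^k$ equals $0$ for $k<n$ and $n!$ for $k=n$. It also vanishes for $k=n+1$, because the substitution $j\to n-j$ reverses its sign. It follows that
\begin{equation}
\sum_{j=0}^n(-1)^{n-j}w_{x,j}\,\hat\psi_{x,j}^{\otimes N}
=\frac{\delta^{2n}\big[(n+1)!\,x\delta\,\hat Z+n!\,\hat Y\big]}{(2N)!\,\delta^{2n+1}}
=x\hat Z+\frac{\hat Y}{2N\delta}.
\end{equation}
Subtracting the same identity for $y$ removes $\hat Y$:
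\begin{equation}\label{equiv}
\sum_{j=0}^n(-1)^{n-j}\big[w_{x,j}\,\hat\psi_{x,j}^{\otimes N}-w_{y,j}\,\hat\psi_{y,j}^{\otimes N}\big]=(x-y)\,|0\rangle\langle0|^{\otimes N}.
\end{equation}
Move each negative term to the opposite side and divide by the common trace. Equation~(\ref{equiv}) then states that two mixtures of the chosen inputs have the same density operator. By noncontextuality, the epistemic states obey the same linear relation almost everywhere. They are nonnegative, so the triangle inequality gives $|x-y|\,\mu_0\leq L_x+L_y$. This proves Eq.~(\ref{pair}).

It remains to evaluate Eq.~(\ref{finite}) on the statistics~(\ref{rankone}). They give
\begin{equation}
p(\phi_x|0)=\frac{sf}{(1+x^2\delta^2)^N},\qquad
p(\phi_x|\psi_{x,j})=p(\phi_x|0)\,\frac{(j-n/2)^{2N}\delta^{4N}}{(1+t_{x,j}^2)^N}.
\end{equation}
Since $4N-(2n+1)=1$, the left-hand side of Eq.~(\ref{finite}) equals
\begin{equation}
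sf\,(1-\kappa_N\delta)\sum_{x=1}^K\frac{1}{(1+x^2\delta^2)^N},\qquad
\kappa_N=\frac{2}{(2N)!}\sum_{j=0}^n\binom nj\Big(j-\frac n2\Big)^{2N}.
\end{equation}
This tends to $sKf$ as $\delta\to0$, which completes the proof.

\textit{Finite settings for an arbitrary quantum cloner.} Suppose that every finite set of inputs and tests of a given quantum cloner has a noncontextual model. We show that Eq.~(\ref{main}) then holds. Fix $0<\eta<1$. The states $\hat\rho_\eta=(1-\eta)\hat\rho+\eta\hat\Pi_N/D_N$ form a compact subset of the relative interior of the state space, so they lie in the convex hull of finitely many states. Also partition the pure states of $\mathbb{C}^d$ into finitely many measurable cells of diameter at most $\eta$, and let $[\phi]$ be a fixed representative of the cell containing $\phi$.

Take a noncontextual model of these finitely many inputs and of the tests for the representatives. Then $\mu'_\rho=\mu_{\rho_\eta}$ and $\xi'_\phi=\xi_{[\phi]}$ satisfy (i)--(iii), so the resulting statistics obey $F'\leq B(A')$. They are the quantum statistics for input $\hat\rho_\eta$ and test $[\phi]$, and they converge uniformly to the original ones as $\eta\to0$. Continuity of $B$ gives $F\leq B(A)$.

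\section*{Appendix D. Detailed discussion of Example 3}
Let $\vec n_1,\dots,\vec n_{12}$ be the Bloch vectors. They are proportional to the cyclic permutations of $(0,\pm1,\pm\tau)$, where $\tau=(1+\sqrt5)/2$. Noncontextuality for mixtures of these states makes the epistemic state an affine function of the Bloch vector. Thus $\mu_i(\lambda)=\nu(\lambda)(1+\vec b_\lambda\cdot\vec n_i)$ with $\nu=\frac1{12}\sum_i\mu_i$. Nonnegativity confines $\vec b_\lambda$ to the dual dodecahedron.

All vertices of this dodecahedron are equivalent by symmetry, and one is parallel to $(1,1,1)$. At that vertex, $\vec b\cdot\vec n_i$ takes each of the values $\pm1$ and $\pm(\tau-1)/(\tau+1)=\pm(\sqrt5-2)$ three times. A convex function on a polytope is maximal at a vertex. With $\gamma=\sqrt5-1$, we obtain
\begin{equation}
\frac1{12}\sum_{i=1}^{12}\big(1+\vec b_\lambda\cdot\vec n_i-\gamma\big)_+\leq\frac{3(2-\gamma)}{12}=\frac{3-\sqrt5}{4}.
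\end{equation}
As in Eq.~(\ref{pointwise}), $\zeta_i(1+\vec b_\lambda\cdot\vec n_i)\leq\gamma\zeta_i+h\,(1+\vec b_\lambda\cdot\vec n_i-\gamma)_+$. Averaging over $i$, integrating against $\nu$, and dividing by the mean success probability $\int d\lambda\,\nu h$ gives Eq.~(\ref{ico}).

\twocolumngrid

\begin{thebibliography}{99}
\bibitem{wootters} W. K. Wootters and W. H. Zurek, A single quantum cannot be cloned, Nature \textbf{299}, 802 (1982).
\bibitem{scarani} V. Scarani, S. Iblisdir, N. Gisin, and A. Ac\'in, Quantum cloning, Rev. Mod. Phys. \textbf{77}, 1225 (2005).
\bibitem{toy} R. W. Spekkens, Evidence for the epistemic view of quantum states: A toy theory, Phys. Rev. A \textbf{75}, 032110 (2007).
\bibitem{buzek} V. Bu\v{z}ek and M. Hillery, Quantum copying: Beyond the no-cloning theorem, Phys. Rev. A \textbf{54}, 1844 (1996).
\bibitem{gisin} N. Gisin and S. Massar, Optimal quantum cloning machines, Phys. Rev. Lett. \textbf{79}, 2153 (1997).
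\bibitem{werner} R. F. Werner, Optimal cloning of pure states, Phys. Rev. A \textbf{58}, 1827 (1998).
\bibitem{ricci} M. Ricci, F. Sciarrino, C. Sias, and F. De Martini, Teleportation scheme implementing the universal optimal quantum cloning machine and the universal NOT gate, Phys. Rev. Lett. \textbf{92}, 047901 (2004).
\bibitem{spekkens} R. W. Spekkens, Contextuality for preparations, transformations, and unsharp measurements, Phys. Rev. A \textbf{71}, 052108 (2005).
\bibitem{schmid} D. Schmid and R. W. Spekkens, Contextual advantage for state discrimination, Phys. Rev. X \textbf{8}, 011015 (2018).
\bibitem{lostaglio} M. Lostaglio and G. Senno, Contextual advantage for state-dependent cloning, Quantum \textbf{4}, 258 (2020).
\bibitem{namkung_qnd} M. Namkung, I. Kim, and H.-T. Lim, Contextuality of quantum non-demolition measurement via state discrimination, arXiv:2603.27917.
\bibitem{doosti} M. Doosti, T. Yianni, and F. Shahandeh, Contextuality of all optimal quantum cloning, arXiv:2406.19382.
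\bibitem{namkung} M. Namkung and H.-T. Lim, Universal quantum cloning beyond noncontextual theory, arXiv:2607.05959.
\bibitem{marvian} I. Marvian, Inaccessible information in probabilistic models of quantum systems, non-contextuality inequalities and noise thresholds for contextuality, arXiv:2003.05984.
\bibitem{tavakoli} A. Tavakoli and R. Uola, Measurement incompatibility and steering are necessary and sufficient for operational contextuality, Phys. Rev. Research \textbf{2}, 013011 (2020).
\bibitem{bennet} A. J. Bennet \textit{et al.}, Arbitrarily loss-tolerant Einstein-Podolsky-Rosen steering allowing a demonstration over 1 km of optical fiber with no detection loophole, Phys. Rev. X \textbf{2}, 031003 (2012).
\bibitem{nguyen} H. C. Nguyen and O. G\"uhne, Some quantum measurements with three outcomes can reveal nonclassicality where all two-outcome measurements fail to do so, Phys. Rev. Lett. \textbf{125}, 230402 (2020).
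\bibitem{sekatski} P. Sekatski, Compatibility of projective measurements subject to white noise and loss, arXiv:2304.08548; P. Sekatski, F. Giraud, R. Uola, and N. Brunner, Unlimited one-way steering, arXiv:2304.03888.
\bibitem{lieb} E. H. Lieb and J. P. Solovej, Proof of the Wehrl-type entropy conjecture for symmetric $SU(N)$ coherent states, Commun. Math. Phys. \textbf{348}, 567 (2016), arXiv:1506.07633.
\bibitem{frank} R. L. Frank, Sharp inequalities for coherent states and their optimizers, arXiv:2210.14798.
\bibitem{skrzypczyk} P. Skrzypczyk and D. Cavalcanti, Loss-tolerant EPR steering for arbitrary dimensional states: Joint measurability and unbounded violations under losses, arXiv:1502.04926.
\bibitem{raveendranath} N. T. Raveendranath \textit{et al.}, Detection-loophole-free nonlocality in the simplest scenario, arXiv:2601.03817.
\bibitem{ch} J. F. Clauser and M. A. Horne, Experimental consequences of objective local theories, Phys. Rev. D \textbf{10}, 526 (1974).
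\bibitem{pusey} M. F. Pusey, Robust preparation noncontextuality inequalities in the simplest scenario, Phys. Rev. A \textbf{98}, 022112 (2018).
\end{thebibliography}

\end{document}
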